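# Exact dispersion of the frontier-induced states at II–VI binary/ternary alloy interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically for the three frontier-induced semi-infinite medium (FISIM) bands of (001) zinc-blende surfaces and interfaces in the nearest-neighbor $sp^3s^*$ model with spin–orbit coupling. They are branch points of the interface Green's function, and no frontier can move or remove them. A hidden reflection symmetry gives their dispersion in closed form for every alloy composition. For the usual valence ordering, a band is flat if and only if both the tetragonal distortion and one spin–orbit constant vanish. Stress is therefore not needed for dispersion: in unstressed CdTe two of the bands have widths 0.53 and 0.32 eV, while a 1% mismatch gives about 0.1 eV. The symmetry also yields exact solutions in the presence of $s$-orbital alloy disorder. Finally, we obtain the line shape at a dilute binary/ternary interface and a criterion that excludes interface states.

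## I. INTRODUCTION

Ternary II–VI alloys are used in quantum wells and superlattices because their gap and lattice constant can be tuned. To interpret the spectra of these structures, one must know which features belong to the junction, which to the stress, and which to the constituent crystals.

Photoemission from CdTe(001) shows a nearly flat band at $-4.4$ eV [1,2]. Olguín and Baquero reproduced it by surface Green's function matching [3] and found three such bands, $B_h$, $B_l$ and $B_s$, at the bulk $X$-point energies [4]. They named them FISIM states after finding them, with some dispersion, at binary/binary interfaces [5]. They also noticed that some appear to have two branches [4,5]. At four nearly lattice-matched binary/ternary interfaces they found a weaker $k$-dependence, and concluded that the frontier creates the states and that stress makes them disperse [6]. The later work known to us [7,8] is also numerical.

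Three known facts bear on this question. Critical points of the bands along the surface normal give peaks in the one-dimensional density of states. These peaks are used to interpret photoemission [9], including that of CdTe [10]. Without spin–orbit coupling, nearest-neighbor $sp$ models are flat between $X$ and $W$ [11,12]. Closed expressions are also available for energies and masses at symmetry points [13,14]. We know of no published solution of the whole $X$–$W$ line with spin–orbit coupling, nor of a criterion for its flatness under stress.

Our first aim is to replace the conclusion of Ref. [6] by an exact dispersion law and a necessary and sufficient condition for flatness. Our second is to find what the frontier and the alloy do to these bands. Section II sets up the Hamiltonian, Section III derives the results and applies them, and Section IV contains the conclusions.

## II. THE METHOD

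We use the model of Ref. [6], the nearest-neighbor $sp^3s^*$ Hamiltonian [13] with on-site spin–orbit coupling [15]. The ion $\nu=a,c$ has levels $E_s^\nu\ne E_{s^*}^\nu$ and $E_p^\nu+\lambda_\nu\mathbf L\cdot\boldsymbol\sigma$, with $\lambda_\nu\ge0$. The other ion is called $\bar\nu$. The parameter $V_{op}^{\bar\nu\nu}$ couples the orbital $o=s,s^*$ of $\bar\nu$ to the $p$ orbitals of $\nu$, and $V\equiv V_{xy}$. These couplings are nonzero. A ternary or quaternary virtual crystal, with or without bowing, is one more set of such parameters.

Stress changes the cube edges to $a_x,a_y,a_z$. We use the two-center approximation [16], with no strain splitting of the on-site $p$ levels. The four bonds keep a common length, on which the parameters may depend in any way. The $sp$ couplings are quoted for $p_y$, and we set

$$\rho=a_z/a_y .$$

The wave vector in the (001) plane is $(k,0)$. The angle $\theta=ka_x/4$ runs from $0$ at $\Gamma$ to $\pi/2$ at $X$. The normal wave number is $q=k_za_z/2$.

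A frontier consists of a semi-infinite medium A, a finite domain $D$ of at least two atomic layers, and a medium B or vacuum. The Hermitian matrix $H_D$ of the domain is arbitrary, so any termination, grading or anion–anion contact is allowed. We take $D$ large enough that each medium is joined to it by bulk couplings. The matching formula [17] is then

$$G_I^{-1}(E)=E-H_D-\Sigma_A(E)-\Sigma_B(E),\qquad \operatorname{Im}E>0, \tag{1}$$

where the two self-energies act on opposite end layers of $D$.

At fixed $k$, the bulk bands $\mathcal E_\alpha(q)$ and their projectors can be chosen analytic in real $q$ by Rellich's theorem [18]. We call *threshold* a value taken by a nonconstant band at a point where $\mathcal E_\alpha'=0$.

We shall need the bulk Hamiltonian at $q=\pi$. This is the line $X$–$W$–$X$, or $Z$ line. The bonds are $(\zeta_1a_x,\zeta_2a_y,\zeta_3a_z)/4$, with $\zeta_i=\pm1$ and $\zeta_1\zeta_2\zeta_3=1$. Write $S=\sin\theta$ and $C=\cos\theta$. The bond averages of the Bloch phase multiplied by $1,\zeta_1,\zeta_2,\zeta_3$ are $0,0,-S,iC$. With the anion on the left, the only nonzero hopping elements are

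$$
\begin{aligned}
&\langle p_x|H|p_y\rangle=\langle p_y|H|p_x\rangle=iVC, &&\langle p_x|H|p_z\rangle=\langle p_z|H|p_x\rangle=-\rho VS,\\
&\langle o|H|\mathbf p\rangle=V^{ac}_{op}\,(0,-S,i\rho C), &&\langle \mathbf p|H|o\rangle=-V^{ca}_{op}\,(0,-S,i\rho C).
\end{aligned}\tag{2}
$$

Let $\chi$ be a unit spinor with $\sigma_x\chi=\tau\chi$, $\tau=\pm1$. On each ion take the basis

$$i|s\rangle\xi,\quad i|s^*\rangle\xi,\quad |p_x\rangle\sigma_x\xi,\quad |p_y\rangle\sigma_y\xi,\quad |p_z\rangle\sigma_z\xi,$$

with $\xi=\chi$ on the anion and $\xi=\sigma_z\chi$ on the cation. Since $(\mathbf L\cdot\boldsymbol\sigma)_{il}=\delta_{il}-\sigma_i\sigma_l$, this operator becomes $\delta_{il}-1$. In Eq. (2) all products of Pauli matrices reduce to multiples of $1$ or $\sigma_x$, so the two sectors $\tau=\pm1$ decouple. Define

$$\mathbf j=(1,1,1)/\sqrt3,\qquad \mathbf m=(0,-\tau\rho S,C),\qquad \mathbf n=(0,-\tau S,\rho C),$$

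and $\epsilon_\nu=E-E_p^\nu-\lambda_\nu$. If $\boldsymbol\psi_\nu$ collects the three $p$ amplitudes, the Schrödinger equation reads

$$
\begin{aligned}
\epsilon_a\boldsymbol\psi_a+3\lambda_a\,\mathbf j\,(\mathbf j\cdot\boldsymbol\psi_a)&=V\,\mathbf m\times\boldsymbol\psi_c+\mathbf n\sum_oV^{ca}_{op}\psi_{oc},\\
\epsilon_c\boldsymbol\psi_c+3\lambda_c\,\mathbf j\,(\mathbf j\cdot\boldsymbol\psi_c)&=-V\,\mathbf m\times\boldsymbol\psi_a+\mathbf n\sum_oV^{ac}_{op}\psi_{oa},\\
(E-E_o^{\bar\nu})\,\psi_{o\bar\nu}&=V_{op}^{\bar\nu\nu}\;\mathbf n\cdot\boldsymbol\psi_\nu .
\end{aligned}\tag{3}
$$

The results will be expressed through the rational functions

$$f_\nu=\sum_{o}\frac{(V_{op}^{\bar\nu\nu})^2}{E-E_o^{\bar\nu}},\qquad g_\nu=\frac{V^2}{\epsilon_{\bar\nu}},\qquad P_\nu=\epsilon_\nu-g_\nu,\qquad Q_\nu=\epsilon_\nu-f_\nu. \tag{4}$$

We omit $\nu$ when it is fixed. Both $P$ and $Q$ increase between their poles, with slope greater than one. Let $E_P(\delta)$ and $E_Q(\delta)$ be the lowest zeros of $P+\delta$ and $Q+\delta$. The *usual valence ordering* means that, for both ions,

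$$E_Q(0)<E_P(3\lambda),\quad\text{and } Q+3\lambda \text{ has only one zero in } E\le E_P(0). \tag{5}$$

We check it for specific materials in Section III E.

## III. RESULTS AND DISCUSSION

FISIM states were introduced as features that any frontier produces. We first determine which singularities are common to all frontiers. The argument uses the standard analysis of thresholds [19,20].

**Result 1.** *Fix $k$ and a real energy $E_0$.*

*(a) If $E_0$ is not a threshold of A or B, then $G_I$ continues meromorphically through $E_0$.*

*(b) If it is a threshold, then $G_I$ has a branch point there for every $H_D$.*

*(c) Replace $H_D$ by $H_D+\eta$. For all real $\eta$, with at most $\dim D$ exceptions, $G_I$ stays bounded as $E\to E_0$.*

*Proof.* The Green's function $G^0$ of the infinite crystal is a sum of integrals over $q$ with denominators $E-\mathcal E_\alpha(q)$. Near a simple zero of a denominator the path can be moved off the real axis. A constant band gives only a pole. Hence $G^0$ is meromorphic away from thresholds. Removing the atomic layer $0$ gives the surface Green's function $G^0_{11}-G^0_{10}(G^0_{00})^{-1}G^0_{01}$. The self-energies and $G_I$ are therefore meromorphic too, which proves (a). The full integrand is rational in $E$ and $e^{iq}$, so evaluation by residues also shows that all these functions are algebraic.

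For (b), suppose that $G_I$ is meromorphic at a threshold of A. By Eq. (1), so is $\Sigma_A$. The twofold rotation about [100] preserves $(k,0)$ and exchanges the two halves of the perfect crystal A. The self-energy of the other half is thus unitarily equivalent to $\Sigma_A$, and $G^0_{00}$ is meromorphic. Adding an atomic layer changes $\Sigma_A$ by a rational operation, so $G^0_{11}$ is meromorphic as well.

Near a point of the real axis, the imaginary part of a meromorphic function is either bounded or nonintegrable. But $\operatorname{Im}\operatorname{Tr}(G^0_{00}+G^0_{11})$ is proportional to $\sum|\mathcal E_\alpha'|^{-1}$, which is unbounded and integrable at a threshold. This is a contradiction. Being algebraic, $G_I$ must have a branch point. The same argument applies to B.

For (c), let $F=(G_I^{-1}+i)^{-1}$. Since $\operatorname{Im}G_I^{-1}\ge0$, we have $\|F\|\le1$. A bounded algebraic function has a limit $F_0$ at $E_0$. The shifted Green's function is $F[1-(i+\eta)F]^{-1}$, and it is bounded unless $(i+\eta)^{-1}$ is an eigenvalue of $F_0$. ∎

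The same rotation makes the bulk spectrum symmetric about $q=\pi$. Every simple level on the $Z$ line is therefore a threshold, provided its band is not constant.

Constant bands cannot occur when the two interlayer hopping matrices are invertible. Indeed, up to conjugation and a phase, the highest Fourier coefficient of $\det[E-H(q)]$ is the product of their determinants. These determinants are trigonometric polynomials in $\theta$. In the cubic crystal at $\theta=0$ they are proportional to $V_{ss}V^{ac}_{s^*p}V^{ca}_{s^*p}(V_{xx}^2-V_{xy}^2)$. This is nonzero for the parameters of Ref. [4], so at most finitely many $k$ are exceptional.

We identify the FISIM bands with these thresholds. In Ref. [4] they appear at the bulk $X$ energies for both terminations. They are seen in the bulk-projected Green's function and not in the surface-projected one. The former is the layer-diagonal part of $G^0$, which diverges at a threshold, and part (c) explains why the latter need not diverge. Thus the singularity is already present in the infinite crystal, and a generic frontier makes it finite.

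### A. The media without tetragonal distortion

**Result 2.** *For $\rho=1$, the $20\times20$ Hamiltonian on the $Z$ line splits into four $5\times5$ blocks $(\nu,\tau)$. Their levels are the roots, after clearing denominators, of*

$$\boxed{(P_\nu+2\lambda_\nu)(Q_\nu+\lambda_\nu)-2\lambda_\nu^2=\lambda_\nu\,(P_\nu-Q_\nu)\,t,\qquad t=\tau\sin\frac{ka_x}{2}.} \tag{6}$$

*If $\lambda_\nu=0$, the levels of block $\nu$ are constant. If $\lambda_\nu>0$ and Eq. (5) holds, the lowest level increases strictly with $t$ and the second decreases strictly.*

*Proof.* For $\rho=1$, $\mathbf m=\mathbf n$ is a unit vector, and

$$u\equiv(\mathbf j\cdot\mathbf n)^2=(1-t)/3\le 2/3 .$$

Write $\mathbf j=(\mathbf j\cdot\mathbf n)\mathbf n+\sqrt{1-u}\,\mathbf e$, with $\mathbf e$ a unit vector normal to $\mathbf n$, and put $\mathbf b=\mathbf n\times\mathbf e$.

In Eq. (3) the spin–orbit term acts only in the plane $(\mathbf n,\mathbf e)$. The cross product connects the $\mathbf e$ component of one ion with the $\mathbf b$ component of the other. The $s$ and $s^*$ orbitals couple only to $\mathbf n$ components. Five amplitudes therefore form a closed system, which we call block $\nu$:

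$$\mathbf n\cdot\boldsymbol\psi_\nu,\quad \mathbf e\cdot\boldsymbol\psi_\nu,\quad \mathbf b\cdot\boldsymbol\psi_{\bar\nu},\quad \psi_{s\bar\nu},\quad \psi_{s^*\bar\nu}. \tag{7}$$

Eliminating the last three leaves the $2\times2$ matrix $\operatorname{diag}(Q,P)+3\lambda\,\mathbf j\mathbf j^T$. Its determinant is

$$PQ+3\lambda\,[\,uP+(1-u)Q\,]. \tag{8}$$

Setting it to zero gives Eq. (6).

For the monotonicity, let $u$ range formally over $[0,1]$. The term $-3\lambda\mathbf j\mathbf j^T$ in the Hamiltonian can only lower the levels, so the two lowest never exceed $E_P(0)$. By Eq. (5), the levels in that range are $E_Q(0),E_P(3\lambda)$ at $u=0$, and $E_Q(3\lambda),E_P(0)$ at $u=1$. They satisfy

$$E_Q(3\lambda)<E_Q(0)<E_P(3\lambda)<E_P(0). \tag{9}$$

The characteristic polynomial is affine in $u$. If one of the two levels took the same value twice, that value would be an eigenvalue for all $u$, contrary to Eq. (9). Both levels are thus continuous and injective in $u$. Equation (9) fixes their directions. ∎

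The two blocks are the parity classes of a reflection in the plane $(\mathbf j,\mathbf n)$, taken with opposite signs on the two ions. This plane turns with $k$, so the reflection is not an operation of the space group.

The two lowest levels of block $a$ are $B_s$ and $B_l$. Those of block $c$ are the deep anion $s$ level and $B_h$. Each band has two branches, $\tau=\pm1$, which meet at $\Gamma$ and $X$ and are farthest apart midway.

The total widths $\Delta$ of the three bands obey simple bounds. For $\lambda_a,\lambda_c>0$,

$$\Delta_h<3\lambda_c,\qquad \Delta_s\ge\frac{2\lambda_a}{Q_a'(E_Q(0))},\qquad \Delta_l>\lambda_a . \tag{10}$$

The first holds because $B_h$ lies between $E_P(3\lambda_c)$ and $E_P(0)$, and $P'>1$. For the second, use the $u=0$ eigenvector of $B_s$ as a trial vector at $u=2/3$. Its anion weight is $1/Q_a'$.

The third bound assumes that $E_p^a<E_p^c$ and that the cation $s,s^*$ levels lie above $E_P(0)$. At $t=-1$, Eq. (6) is $(P+\lambda)(Q+2\lambda)=2\lambda^2$. Since $Q>0$ on $B_l$, this level lies above $E_P(\lambda)$. At $t=1$ it equals $E_P(3\lambda)$. Finally, $P'=1+V^2/\epsilon_c^2<2$ for $E\le E_P(\lambda)$, so $E_P(\lambda)-E_P(3\lambda)>\lambda$.

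Thus $B_h$ stays narrow however heavy the anion is, whereas $B_l$ is always wider than $\lambda_a$.

### B. The stressed media

Hydrostatic stress, and uniaxial stress along [100], leave $\rho=1$ and only change the parameters in Eq. (6). Lattice mismatch on (001) gives $\rho\ne1$ and breaks the hidden reflection.

At the two ends of the line, however, $\mathbf m$ and $\mathbf n$ are still parallel. The blocks (7) survive there, with $f\to\rho^2f$ at $\Gamma$ and $g\to\rho^2g$ at $X$. The exact end energies are the roots of

$$
\begin{aligned}
D_\Gamma&=(\epsilon+2\lambda-g)(\epsilon+\lambda-\rho^2f)-2\lambda^2,\\
D_X&=(\epsilon+2\lambda-\rho^2g)(\epsilon+\lambda-f)-2\lambda^2 .
\end{aligned}\tag{11}
$$

We follow one of $B_s,B_l,B_h$ analytically in $\theta$ from $\Gamma$, and call its block $\nu$. We assume Eq. (5) for both rescaled sets of parameters. We also exclude accidental coincidences: the level at $\Gamma$ is simple in its sector, is not a pole of $f_\nu$ or $g_\nu$, and does not equal a differently labeled level at $X$. If these conditions hold in the cubic crystal, they persist in an interval around $\rho=1$. The proof does not otherwise require small strain.

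**Result 3.** *Under these conditions the band is independent of $k$ if and only if $\rho=1$ and $\lambda_\nu=0$. Here $\nu=a$ for $B_s$ and $B_l$, and $\nu=c$ for $B_h$.*

*Proof.* Result 2 settles $\rho=1$. Let $\rho\ne1$ and suppose that the band is constant. Its energy then solves both equations (11).

Take first $\lambda=0$. For $B_s$ we get $\epsilon=f=\rho^2f$, so $f=0$. This is impossible, because the lowest zero of $Q$ lies below the poles of $f$, where $f<0$. For $B_l$ or $B_h$ we get $\epsilon=g=\rho^2g$, which is impossible because $g\neq0$.

Now take $\lambda>0$. Subtracting the equations (11) gives

$$D_\Gamma-D_X=(\rho^2-1)\,[\,g(\epsilon+\lambda)-f(\epsilon+2\lambda)\,], \tag{12}$$

so the bracket vanishes.

A second condition comes from the slope at $\Gamma$. Let $\boldsymbol\psi=\boldsymbol\psi_\nu$ be taken from the normalized real eigenvector there. Apply the Hellmann–Feynman theorem to Eq. (3) and eliminate the other amplitudes. This gives

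$$dE=2g\,(\mathbf m\times\boldsymbol\psi)\cdot(d\mathbf m\times\boldsymbol\psi)+2f\,(\mathbf n\cdot\boldsymbol\psi)(d\mathbf n\cdot\boldsymbol\psi).$$

At $\theta=0$ we have $\mathbf m=\hat{\mathbf z}$, $\mathbf n=\rho\hat{\mathbf z}$, $d\mathbf m=-\tau\rho\hat{\mathbf y}\,d\theta$ and $d\mathbf n=-\tau\hat{\mathbf y}\,d\theta$. Therefore

$$\frac{dE}{d\theta}\Big|_\Gamma=2\tau\rho\,(g-f)\,\psi_y\psi_z . \tag{13}$$

Here $\mathbf e=(1,1,0)/\sqrt2$, and the reduced $2\times2$ matrix has off-diagonal element $\sqrt2\lambda\ne0$. Both components of its null vector are nonzero, so $\psi_y\psi_z\ne0$. Zero slope thus requires $f=g$. The bracket in Eq. (12) then equals $-\lambda g\ne0$, a contradiction. ∎

In particular, stress cannot cancel the spin–orbit dispersion.

The two effects can be told apart. At $\rho=1$, spin–orbit coupling leaves the two ends of the line at the same energy. Mismatch separates them, and Eq. (12) gives

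$$E(X)-E(\Gamma)=2(\rho-1)\,\frac{g(\epsilon+\lambda)-f(\epsilon+2\lambda)}{P'(Q+\lambda)+Q'(P+2\lambda)}+O\big((\rho-1)^2\big), \tag{14}$$

where the fraction is evaluated at the $\rho=1$ end energy.

### C. The ternary alloy beyond the virtual crystal

**Result 4.** *Let $\rho=1$. Give each cation site arbitrary values of $E_s^c$, $E_{s^*}^c$, $V_{ss}$, $V^{ca}_{sp}$ and $V^{ca}_{s^*p}$, with the same couplings on its four bonds. Every $B_h$ Bloch wave remains an exact solution with unchanged energy. The same holds for $B_l$ and $B_s$ when the corresponding anion parameters are varied instead.*

*Proof.* By Eq. (7), a $B_h$ wave vanishes on the cation $s$ and $s^*$ orbitals, and $\boldsymbol\psi_a$ is parallel to $\mathbf b$. Each modified matrix element has an index on one of these orbitals. When it is the column index, the element multiplies zero. When it is the row index, the sum over the four neighbors is proportional either to the bond average of the Bloch phase or to $\mathbf n\cdot\boldsymbol\psi_a$. Both vanish. Exchanging the ions proves the second statement. ∎

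This holds for each random configuration and for a junction of any shape. It does not cover the changes of the $p$ parameters that also occur in a real alloy.

In Ref. [6] the bowing parameter enters only the $s$ level of the substituted ion. Hence $B_l$ and $B_s$ are exactly independent of the anion bowing, even for the value $-6.964$ eV used for ZnSe$_{1-x}$Te$_x$. Likewise, $B_h$ is independent of the cation bowing.

### D. The dilute binary/ternary interface

By Result 1, the interface has the thresholds of both media. We now find what happens when they are close.

Let B be a virtual crystal whose parameters are analytic in the minority fraction $x$ and reduce to those of A at $x=0$. Let $H_D$ have nearest-neighbor couplings and differ from the perfect crystal by $O(x)$. Averaging the parameters at a normally stacked junction has this property. Fix a $k$ at which the interlayer matrices are invertible.

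We call $E_0$ *regular* if two conditions hold at $x=0$. Every solution of $\mathcal E_\alpha(q)=E_0$ is a simple eigenvalue of $H(q)$. Those with $\mathcal E_\alpha'=0$ have $\mathcal E_\alpha''\ne0$ and $\partial_x\mathcal E_\alpha\ne0$.

**Result 5.** *A regular energy has a neighborhood that contains no interface bound state for any sufficiently small $x>0$.*

*Suppose also that its only critical point is a FISIM threshold, with $\mathcal E\simeq E_A+\mu(q-\pi)^2$ in A and with energy $E_B$ in B. Then, uniformly in that neighborhood and in $x$,*

$$G_I(E)=\frac{\Phi\Phi^\dagger}{i\mu(\kappa_A+\kappa_B)}+O(1),\qquad \kappa_{A,B}=\sqrt{\frac{E-E_{A,B}}{\mu}} . \tag{15}$$

*Here $\operatorname{Im}\kappa>0$ for $\operatorname{Im}E>0$, and $\Phi$ is the threshold Bloch wave, normalized per period and restricted to $D$.*

*Proof.* Represent each solution by its values on a fixed pair of adjacent layers. Let $T(E,x)$ be the transfer matrix over one period [21], and put $d^2=|E-E_0|+x$.

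For $\operatorname{Im}E>0$, consider the solutions that decay into A and those that decay into B. The subspaces belonging to eigenvalues of $T(E_0,0)$ off the unit circle are analytic in $(E,x)$. So are the eigenvectors for simple eigenvalues on the circle, which are assigned to one side by their velocity. Transport through $D$ changes these vectors by $O(x)$.

Each critical point $q_0$ gives a double eigenvalue. Let $\phi$ represent its Bloch wave, and let $\phi'$ be the derivative with respect to $q$. Differentiating the eigenvalue equation gives

$$(T-e^{iq_0})\phi'=ie^{iq_0}\phi,$$

so $\phi$ and $\phi'$ span the generalized eigenspace. Define $\kappa_A,\kappa_B$ for this point as in Eq. (15). It contributes one decaying solution on each side:

$$l=\phi-\kappa_A\phi'+O(d^2),\qquad r=\phi+\kappa_B\phi'+O(d^2).$$

The two $\kappa$ lie in the same closed quadrant, and $|E_B-E_A|$ is of exact order $x$. Hence

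$$|\kappa_A+\kappa_B|^2\ge|\kappa_A|^2+|\kappa_B|^2\ge \text{const}\times d^2,$$

and $(r-l)/(\kappa_A+\kappa_B)=\phi'+O(d)$.

Use this combination in place of $r$ in the matrix whose columns are all the decaying solutions. That matrix then differs by $O(d)$ from a basis of generalized eigenvectors of $T(E_0,0)$. It is therefore invertible for small $d$, up to and including real $E$. No solution decays on both sides, which proves the first statement.

A column of the Green's function is found by expanding the jump at the source in this basis. With a single critical point, the coefficient of $(r-l)/(\kappa_A+\kappa_B)$ is $\gamma+O(d)$, where $\gamma$ does not depend on $E$ or $x$. The other coefficients are bounded. The column is thus $\gamma\Phi/(\kappa_A+\kappa_B)+O(1)$. At $x=0$, integration over $q$ gives $G^0=\Phi\Phi^\dagger/(2i\mu\kappa_A)+O(1)$, which fixes $\gamma$. ∎

Between $E_A$ and $E_B$, one $\kappa$ is real and the other imaginary. The leading term of Eq. (15) has its largest norm there, $|\Phi|^2/\sqrt{|\mu(E_B-E_A)|}$. The interface therefore shows a finite peak of height $\propto x^{-1/2}$ and width $\propto x$. At finite energy resolution it resembles a pole, although there is no bound state.

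### E. The CdTe- and ZnSe-based interfaces

Table I lists the parameters of Ref. [4]. Table II gives the roots of Eq. (6) for the two binary media of Ref. [6] and for one of its alloys. They were evaluated by hand and can be checked by substitution.

All three materials satisfy Eq. (5). For block $a$, its first condition compares the $t=1$ entries of $B_s$ and $B_l$, and the second follows from $E_P(0)<E_s^c<E_{s^*}^c$. For block $c$, we have $E_Q(0)<E_s^a<E_P(3\lambda_c)$ and $Q_c(E_P(0))<-6$ eV.

The widths of $B_h$, $B_l$ and $B_s$ without stress are 0.03, 0.53 and 0.32 eV in CdTe. They are 0.01, 0.26 and 0.18 eV in ZnSe.

In CdTe the coefficients of $\rho-1$ in Eq. (14) are $-3.7$, $-3.5$ and $+4.1$ eV, in the same order. A 1% mismatch, with elastic ratio $c_{12}/c_{11}\simeq0.7$, gives $|\rho-1|\simeq0.024$. The resulting shift from $\Gamma$ to $X$ is about 0.1 eV, so stress dominates only for $B_h$.

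The $t=0$ entries agree with the bulk $X$ energies tabulated in Ref. [4], except for $B_s$ in ZnSe. The value $-5.30$ eV listed there is recovered if the two printed $s^*p$ couplings are interchanged. We have kept the printed order.

At $\Gamma$, Ref. [6] reports $-2.0$, $-2.2$ and $-5.1$ to $-5.2$ eV for the ZnSe-based interfaces, close to Table II. For CdTe/CdSe$_{.15}$Te$_{.85}$ its value $-4.5$ eV also agrees. Its other two values, $-2.4$ and $-2.5$ eV, are not $Z$-line levels of either medium at $\Gamma$, and we do not account for them.

Result 5 is asymptotic in $x$ and requires normal stacking. It does not decide whether the interface states proposed in Ref. [6] for $x=0.13$–$0.17$ are bound.

## IV. CONCLUSIONS

The FISIM bands are the $X$–$W$ thresholds of the adjoining crystals. The frontier controls their strength and line shape but has no effect on their energies. Equation (6) gives these energies for every composition and to all orders in the spin–orbit coupling.

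For the usual valence ordering, dispersion has exactly two sources, spin–orbit coupling and tetragonal distortion, and they cannot cancel. The first splits each band into two branches. The second shifts $X$ relative to $\Gamma$. In CdTe at 1% mismatch, spin–orbit coupling is the larger effect for $B_l$ and $B_s$.

The hidden reflection also protects each band from $s$-orbital disorder on one sublattice. At a dilute interface, a regular threshold becomes a finite peak with no bound state.

These statements are exact for the nearest-neighbor model. Second neighbors and $d$ orbitals add dispersion along $X$–$W$ and should be included in a quantitative comparison with photoemission.

## TABLES

**TABLE I.** Tight-binding parameters in eV, from the Appendix of Ref. [4].

| | CdTe | CdSe | ZnSe |
|---|---|---|---|
| $E_s^a$ | −8.19210 | −10.16740 | −12.42728 |
| $E_p^a$ | 0.32790 | 1.03400 | 1.78236 |
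| $E_{s^*}^a$ | 10.44540 | 6.02650 | 7.84986 |
| $E_s^c$ | −0.95000 | 1.07977 | 0.04728 |
| $E_p^c$ | 6.93790 | 7.64650 | 5.52031 |
| $E_{s^*}^c$ | 6.62960 | 3.96150 | 8.52011 |
| $V_{ss}$ | −5.00000 | −2.89240 | −6.50203 |
| $V_{xx}$ | 2.13600 | 3.01320 | 3.30861 |
| $V_{xy}$ | 4.52817 | 5.73040 | 5.41204 |
| $V_{sp}^{ac}$ | 3.31200 | 2.16040 | 1.13681 |
| $V_{sp}^{ca}$ | 3.63824 | 5.65560 | 5.80232 |
| $V_{s^*p}^{ac}$ | 2.52468 | 2.11640 | 3.26633 |
| $V_{s^*p}^{ca}$ | 2.94540 | 2.21680 | 1.86997 |
| $\lambda_a$ | 0.32267 | 0.14300 | 0.19373 |
| $\lambda_c$ | 0.07567 | 0.06700 | 0.01937 |

**TABLE II.** FISIM energies without stress, from Eq. (6), in eV from the top of each valence band. The ends of the line have $t=0$, and the two branches at its midpoint have $t=\pm1$. The alloy follows the prescription of Ref. [6].

| Medium | Band | $t=-1$ | $t=0$ | $t=+1$ |
|---|---|---|---|---|
| CdTe | $B_h$ | −1.72 | −1.73 | −1.75 |
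| | $B_l$ | −1.94 | −2.20 | −2.48 |
| | $B_s$ | −4.53 | −4.39 | −4.21 |
| CdSe$_{.15}$Te$_{.85}$ | $B_h$ | −1.79 | −1.81 | −1.82 |
| | $B_l$ | −1.99 | −2.22 | −2.48 |
| | $B_s$ | −4.60 | −4.46 | −4.30 |
| ZnSe | $B_h$ | −1.95 | −1.95 | −1.96 |
| | $B_l$ | −2.06 | −2.19 | −2.33 |
| | $B_s$ | −5.16 | −5.07 | −4.98 |
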